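\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{rem}{section}

\begin{document}

\title[Andrews' Conjectures on Odd Durfee Symbols]{A Short Proof of Andrews' Conjectures on $k$-Marked Odd Durfee Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{D}_k^0(n)$ count the $k$-marked odd Durfee symbols of $n$. Two conjectures of Andrews, first proved by Wang, say that $\mathcal{D}_2^0(n)$ is even for $n\equiv 4,6 \pmod 8$ and that $\mathcal{D}_3^0(n)$ is even for $n\equiv 1,9,11,13\pmod{16}$. We give a short proof of both. Multiplying the odd rank generating function by either of two theta series gives a double series, which we compute by telescoping. The conjectures then follow from the list of squares modulo $16$, as do Wang's equalities between odd ranks modulo $8$. No mock theta transformation or theta function identity is needed.
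\end{abstract}

\maketitle

\section{Introduction and Main Results}

A partition of $n$ is a way of writing $n$ as a sum of positive integers without regard to order. Its rank, in the sense of Dyson \cite{Dyson}, is obtained by subtracting the number of parts from the largest part. Atkin and Swinnerton-Dyer \cite{ASD} confirmed Dyson's prediction that this statistic accounts for Ramanujan's partition congruences modulo $5$ and $7$. In 2007, Andrews \cite{Andrews} interpreted the symmetrized moments of the rank by means of marked Durfee symbols. He also built a parallel theory for Watson's mock theta function $\omega(q)$. We recall its basic objects in the form given by Ji \cite{Ji}.

\begin{defn}
An \emph{odd Durfee symbol} of $n$ consists of an integer $D\ge 0$ and an ordered pair $(\alpha,\beta)$ of partitions into odd parts not exceeding $2D+1$, such that $2D^2+2D+1$ and all the parts of $\alpha$ and $\beta$ add up to $n$. Its \emph{odd rank} is the number of parts of $\alpha$ minus the number of parts of $\beta$.
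\end{defn}

We write $N^0(m,n)$ for the number of these symbols having odd rank $m$, and $N^0(a,M;n)$ for the sum of $N^0(m,n)$ over $m\equiv a\pmod M$. With the notation $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, the definition says that
\begin{align}\label{R-def}
R(z):=\sum_{n\ge1}\sum_{m\in\mathbb Z}N^0(m,n)z^mq^n
=\sum_{n\ge0}\frac{q^{2n(n+1)+1}}{(zq;q^2)_{n+1}(q/z;q^2)_{n+1}}.
\end{align}
In particular, $N^0(-m,n)=N^0(m,n)$. Andrews \cite[Corollary 29]{Andrews} showed that the number $\mathcal D_k^0(n)$ of $k$-marked odd Durfee symbols of $n$ is given by
\begin{align}\label{D-def}
\mathcal D_{k+1}^0(n)=\sum_{m\in\mathbb Z}\binom{m+k}{2k}N^0(m,n).
\end{align}
This formula is the only result that we take from the literature, and the reader may treat it as the definition. Andrews proved that $\mathcal D_k^0(n)$ is even when $n\equiv k-1\pmod 2$, and he left two further statements open \cite[Conjectures A and B]{Andrews}.

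\begin{conj}\label{conj-A}
If $n\equiv 4,6\pmod 8$, then $2\mid\mathcal D_2^0(n)$.
\end{conj}

\begin{conj}\label{conj-B}
If $n\equiv 1,9,11,13\pmod{16}$, then $2\mid\mathcal D_3^0(n)$.
\end{conj}

Both were settled by Wang \cite{Wang}. His proof starts from transformations in Ramanujan's lost notebook for the universal mock theta function $g(x;q)$. He specializes them at roots of unity and then dissects the resulting eta quotients repeatedly. Odd ranks have since been studied for other moduli; see Mao \cite{Mao} for recent results and references. Our purpose is to prove the two conjectures directly, in the following form.

\begin{theorem}\label{thm-parity}
Let $n\ge1$.
\begin{enumerate}
\item If $\mathcal D_2^0(n)$ is odd, then $n\equiv 0$ or $2\pmod 8$.
\item If $\mathcal D_3^0(n)$ is odd, then $n\equiv 3,5,7$ or $15\pmod{16}$.
\end{enumerate}
In particular, Conjectures \ref{conj-A} and \ref{conj-B} are true.
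\end{theorem}

The same argument gives Wang's analogue of Dyson's equalities \cite[Theorem 1.3]{Wang} in a few more lines.

\begin{theorem}\label{thm-mod8}
If $n\equiv 4,5,6$ or $7\pmod 8$, then
\begin{align*}
N^0(0,8;n)=N^0(4,8;n)\quad\text{and}\quad N^0(1,8;n)=N^0(3,8;n).
\end{align*}
\end{theorem}

For both theorems we study the products of $R(z)$ with the theta series
\begin{align*}
\Theta_k(z):=\sum_{a\in\mathbb Z}(-1)^az^{ka}q^{ka^2},\qquad k=1,2.
\end{align*}
All we use about these products is which powers of $q$ can occur in them.

\begin{rem}
The closest earlier work is Garvan's proof of Dyson's conjecture modulo $5$ \cite{Garvan-Dyson}. The idea of multiplying a rank generating function by several theta functions, and examining the exponents in the resulting Hecke--Rogers series, is his. Moreover, $R(z)=qg(zq;q^2)$, so the two expansions in Theorem \ref{thm-Hecke} below correspond, after a change of variables, to the first and fourth identities of \cite[Theorem 2.4]{Garvan-Dyson}. The first goes back to \cite{Garvan-HR} (see also \cite{JZ}), and the fourth was deduced from a theorem of Bradley-Thrush \cite{BT}. We claim no novelty for the expansions, and we prove them from scratch. Our contribution is the observation that they give Theorems \ref{thm-parity} and \ref{thm-mod8} almost at once. Wang's longer calculation also yields explicit dissection formulas and further congruences, which we neither use nor reprove.
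\end{rem}

Section \ref{sec-pre} contains three elementary lemmas. In Section \ref{sec-Hecke} we expand $\Theta_k(z)R(z)$, and in Section \ref{sec-proofs} we deduce the two theorems.

\section{Preliminaries}\label{sec-pre}

In the first two lemmas, $q$ is a fixed number with $0<q<1$.

\begin{lemma}\label{lem-holo}
For $k=1,2$, the function $\Theta_k(z)R(z)$ is holomorphic on $\mathbb C\setminus\{0\}$.
\end{lemma}

\begin{proof}
After multiplication by $(zq;q^2)_\infty(q/z;q^2)_\infty$, the last series in \eqref{R-def} has holomorphic terms and converges locally uniformly on $\mathbb C\setminus\{0\}$. So the only singularities of $R$ there are at most simple poles at $z=q^b$ with $b$ odd. At such a point,
\[
\Theta_k(q^b)=\sum_{a\in\mathbb Z}(-1)^aq^{ka(a+b)}=0,
\]
because the terms indexed by $a$ and $-b-a$ cancel.
\end{proof}

The next lemma is the classical functional equation of $g(x;q)$; see, for example, Hickerson \cite{Hickerson}.

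\begin{lemma}\label{lem-FE}
We have
\begin{align}\label{R-FE}
R(zq)+z^3R(z/q)=-q(z+z^2).
\end{align}
\end{lemma}

\begin{proof}
Put
\[
u_n=\frac{q^{2n(n+1)}}{(zq^2;q^2)_n(q^2/z;q^2)_n}.
\]
With $y=q^{2n+2}$ we have $u_{n+1}=u_ny^2/\big((1-yz)(1-y/z)\big)$. By \eqref{R-def}, the $n$-th term on the left of \eqref{R-FE} is
\begin{align*}
\frac{qu_n}{(1-yz)(1-1/z)}+\frac{z^3qu_n}{(1-z)(1-y/z)}
&=-q(z+z^2)\,u_n\,\frac{1-y(z+1/z)}{(1-yz)(1-y/z)}\\
&=-q(z+z^2)(u_n-u_{n+1}).
\end{align*}
Now sum over $n\ge0$, using $u_0=1$ and $u_n\to0$.
\end{proof}

Finally, let $w=z+z^{-1}-2$. Every Laurent polynomial over $\mathbb Z$ that is invariant under $z\mapsto z^{-1}$ lies in $\mathbb Z[w]$.

\begin{lemma}\label{lem-w}
Let $F=\sum_m f_mz^m\in\mathbb Z[w][[q]]$, where $f_m=f_{-m}\in\mathbb Z[[q]]$. Then
\begin{align}\label{w-exact}
F\equiv\sum_{m\in\mathbb Z}f_m+w\sum_{m\ge1}m^2f_m+w^2\sum_{m\ge1}\frac{m^2(m^2-1)}{12}f_m \pmod{w^3}.
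\end{align}
Consequently,
\begin{align}\label{w-mod2}
F\equiv f_0+w\sum_{m=1,3,5,\dots}f_m+w^2\sum_{m=2,6,10,\dots}f_m\pmod{(2,w^3)}.
\end{align}
\end{lemma}

\begin{proof}
If $z=e^x$, then $w=x^2+x^4/12+O(x^6)$, and so
\[
z^m+z^{-m}=2+m^2x^2+\frac{m^4}{12}x^4+O(x^6)=2+m^2w+\frac{m^2(m^2-1)}{12}w^2+O(w^3).
\]
This gives \eqref{w-exact}. For \eqref{w-mod2}, note that $m^2(m^2-1)/12$ is odd exactly when $m\equiv2\pmod4$.
\end{proof}

\section{Odd Ranks and Hecke--Rogers Series}\label{sec-Hecke}

For $k=1,2$, define $h_{k,m}\in\mathbb Z[[q]]$ by
\[
\Theta_k(z)R(z)=\sum_{m\in\mathbb Z}h_{k,m}z^m.
\]
Both factors are invariant under $z\mapsto z^{-1}$, so $h_{k,-m}=h_{k,m}$. For $a\in\mathbb Z$, put $\chi(3a)=0$ and $\chi(3a+1)=\chi(3a+2)=(-1)^a$.

\begin{theorem}\label{thm-Hecke}
For $m\ge0$ we have
\begin{align}
h_{1,m}&=\sum_{\substack{t>3m\\ t\equiv m\ (\mathrm{mod}\ 2)}}\chi(t)\,q^{(t^2-3m^2+2)/6},\label{h1}\\
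h_{2,m}&=\sum_{2t>3m}\chi(t)\,q^{(2t^2-3m^2+1)/3}.\label{h2}
\end{align}
\end{theorem}

\begin{proof}
It is enough to prove the formulas for each $q\in(0,1)$. Fix $k$, and write $d=3-k$, $H=\Theta_kR$ and $h_m=h_{k,m}$. The double series for $\Theta_k$ and $R$ converge absolutely on $|z|=1$. Hence $\sum_m h_mz^m$ is the Laurent series of $H$, and by Lemma \ref{lem-holo} it converges for all $z\ne0$. In particular, $h_m\to0$ as $m\to\infty$.

Shifting the index of summation gives $\Theta_k(z/q)=-z^k\Theta_k(zq)$. Multiplying \eqref{R-FE} by $-\Theta_k(zq)$, we therefore get
\[
z^dH(z/q)-H(zq)=q(z+z^2)\Theta_k(zq)=\sum_{a\in\mathbb Z}\sum_{e=1}^{2}(-1)^aq^{ka(a+1)+1}z^{ka+e}.
\]
Compare the coefficients of $z^j$ and multiply by $q^{j^2/d-j}$. The result is
\begin{align}\label{rec}
q^{(j-d)^2/d}h_{j-d}-q^{j^2/d}h_j=\sum_{\substack{a\in\mathbb Z,\ e\in\{1,2\}\\ ka+e=j}}(-1)^aq^{j^2/d-j+ka(a+1)+1}.
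\end{align}
Set $t=3a+e$. Since $j=ka+e$ and $k+d=3$, direct expansion gives
\[
3j^2-3dj+3dka(a+1)+3d=kt^2+d+d(e-1)(e-2)=kt^2+d.
\]
So the summand in \eqref{rec} equals $\chi(t)q^{(kt^2+d)/(3d)}$.

Now add up \eqref{rec} for $j=m+\ell d$, $\ell=1,2,\dots$. The left side telescopes to $q^{m^2/d}h_m$. On the right, $ka+e\equiv m\pmod d$ is equivalent to $t\equiv m\pmod d$. When $ka+e=m+\ell d$ we have $kt-3m=d(3\ell-e)$, so $\ell\ge1$ is equivalent to $kt>3m$. Thus
\[
q^{m^2/d}h_m=\sum_{\substack{kt>3m\\ t\equiv m\ (\mathrm{mod}\ d)}}\chi(t)\,q^{(kt^2+d)/(3d)},
\]
which is \eqref{h1} for $k=1$ and \eqref{h2} for $k=2$.
\end{proof}

\begin{corollary}\label{cor-exp}
Let $S=\{1,3,11\}\subset\mathbb Z/16\mathbb Z$. Modulo $16$, every exponent of $q$ in $h_{2,m}$ lies in $S-m^2$. If $m\equiv2\pmod4$, then every exponent of $q$ in $h_{1,m}$ lies in $S-2$.
\end{corollary}

\begin{proof}
We have $2t^2\equiv0,2$ or $8\pmod{16}$. Hence for $3\nmid t$,
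\[
\frac{2t^2+1}{3}\equiv11(2t^2+1)\equiv 11,\ 1\text{ or }3\pmod{16}.
\]
The exponent in \eqref{h2} is $(2t^2+1)/3-m^2$. If $m\equiv2\pmod4$, then $t=2s$ in \eqref{h1}, and the exponent there is $(2s^2+1)/3-m^2/2$ with $m^2/2\equiv2\pmod{16}$.
\end{proof}

\section{Proofs of the Theorems and the Conjectures}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{thm-mod8}]
Let $\zeta=e^{\pi i/4}$. Then
\[
\Theta_2(\zeta)R(\zeta)=h_{2,0}+\sum_{m\ge1}(\zeta^m+\zeta^{-m})h_{2,m}.
\]
The terms with $m\equiv2\pmod4$ vanish. For all other $m$ we have $m^2\equiv0$ or $1\pmod8$. By Corollary \ref{cor-exp}, every exponent on the right is therefore $0,1,2$ or $3$ modulo $8$. Since
\[
\Theta_2(\zeta)=\sum_{b\in\mathbb Z}(-1)^bq^{8b^2}
\]
is an invertible power series in $q^8$, the same holds for $R(\zeta)$. By \eqref{R-def} and the symmetry $N^0(-m,n)=N^0(m,n)$, the coefficient of $q^n$ in $R(\zeta)$ is
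\[
\big(N^0(0,8;n)-N^0(4,8;n)\big)+\sqrt2\,\big(N^0(1,8;n)-N^0(3,8;n)\big).
\]
As $\sqrt2$ is irrational, both differences vanish for $n\equiv4,5,6,7\pmod8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-parity}]
Put
\[
A=R(1),\qquad B=\sum_{n\ge1}\mathcal D_2^0(n)q^n,\qquad C=\sum_{n\ge1}\mathcal D_3^0(n)q^n.
\]
We pair $m$ with $-m$ in \eqref{D-def} and use
\[
\binom{m+1}{2}+\binom{1-m}{2}=m^2,\qquad \binom{m+2}{4}+\binom{2-m}{4}=\frac{m^2(m^2-1)}{12}.
\]
Then \eqref{w-exact} shows that $R\equiv A+Bw+Cw^2\pmod{w^3}$. Next, let $\theta(q)=q+q^9+q^{25}+\cdots$, the exponents being the odd squares. By \eqref{w-mod2}, modulo $(2,w^3)$ we have
\[
\Theta_1\equiv1+\theta(q)w+\theta(q^4)w^2,\qquad \Theta_2\equiv1+\theta(q^2)w^2.
\]
Apply \eqref{w-mod2} also to the products $\Theta_kR$. Compare the coefficients of $1$, $w$, $w^2$ in $\Theta_2R$, and the coefficient of $w^2$ in $\Theta_1R$. Modulo $2$, this gives
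\begin{align}
A&\equiv h_{2,0},\label{eq-A}\\
B&\equiv\sum_{m=1,3,5,\dots}h_{2,m},\label{eq-B}\\
C&\equiv\theta(q^2)A+\sum_{m=2,6,10,\dots}h_{2,m},\label{eq-C2}\\
C&\equiv\theta(q)B+\theta(q^4)A+\sum_{m=2,6,10,\dots}h_{1,m}.\label{eq-C1}
\end{align}

For $f\in\mathbb Z[[q]]$, let $[f]$ be the set of residues modulo $16$ of those exponents that carry an odd coefficient. We have
\[
[\theta(q)]=\{1,9\},\qquad[\theta(q^2)]=\{2\},\qquad[\theta(q^4)]=\{4\}.
\]
By Corollary \ref{cor-exp}, the congruences \eqref{eq-A} and \eqref{eq-B} give $[A]\subseteq S$ and
\[
[B]\subseteq(S-1)\cup(S-9)=\{0,2,8,10\}.
\]
This proves (1). In the same way, \eqref{eq-C2} gives
\[
[C]\subseteq(S+2)\cup(S-4)=\{3,5,7,13,15\},
\]
while \eqref{eq-C1} gives
\[
[C]\subseteq\{1,3,9,11\}\cup(S+4)\cup(S-2)=\{1,3,5,7,9,11,15\}.
\]
The intersection of these two sets is $\{3,5,7,15\}$, which proves (2).
\end{proof}

\begin{rem}
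(1) No residue class can be removed from Theorem \ref{thm-parity}. Indeed, \eqref{eq-A}--\eqref{eq-C2} give, modulo $2$,
\[
B\equiv q^2+q^8+q^{10}+q^{16}+\cdots,\qquad C\equiv q^3+q^5+q^7+q^{21}+q^{31}+\cdots.
\]

(2) By \eqref{h2} and \eqref{eq-B}, $\mathcal D_2^0(n)$ has the same parity as the number of integer solutions of
\[
2t^2-3m^2=3n-1,\qquad 2t>3m>0,\qquad m\text{ odd}.
\]
If $p>3$ is a prime modulo which $6$ is not a square, then $p\mid 2t^2-3m^2$ forces $p\mid t$ and $p\mid m$. Hence $\mathcal D_2^0(n)$ is also even whenever such a prime divides $3n-1$ exactly once. The field $\mathbb Q(\sqrt6)$ plays a similar role in the work of Andrews, Garvan and Liang \cite{AGL} on the parity of the smallest parts function.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Andrews} G. E. Andrews, Partitions, Durfee symbols, and the Atkin--Garvan moments of ranks, Invent. Math. 169 (2007), 37--73.

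\bibitem{AGL} G. E. Andrews, F. G. Garvan and J. Liang, Self-conjugate vector partitions and the parity of the spt-function, Acta Arith. 158 (2013), 199--218.

\bibitem{ASD} A. O. L. Atkin and P. Swinnerton-Dyer, Some properties of partitions, Proc. London Math. Soc. (3) 4 (1954), 84--106.

\bibitem{BT} J. G. Bradley-Thrush, Properties of the Appell--Lerch function (I), Ramanujan J. 57 (2022), 291--367.

\bibitem{Dyson} F. J. Dyson, Some guesses in the theory of partitions, Eureka 8 (1944), 10--15.

\bibitem{Garvan-HR} F. G. Garvan, Universal mock theta functions and two-variable Hecke--Rogers identities, Ramanujan J. 36 (2015), 267--296.

\bibitem{Garvan-Dyson} F. G. Garvan, A new approach to the Dyson rank conjectures, arXiv:2012.06676.

\bibitem{Hickerson} D. Hickerson, A proof of the mock theta conjectures, Invent. Math. 94 (1988), 639--660.

\bibitem{Ji} K. Q. Ji, The combinatorics of $k$-marked Durfee symbols, Trans. Amer. Math. Soc. 363 (2011), 987--1005.

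\bibitem{JZ} K. Q. Ji and A. X. H. Zhao, The Bailey transform and Hecke--Rogers identities for the universal mock theta functions, arXiv:1406.4398.

\bibitem{Mao} R. Mao, On the modularity of the odd rank generating functions, arXiv:2606.21870.

\bibitem{Wang} L. Wang, Arithmetic properties of odd ranks and $k$-marked odd Durfee symbols, Adv. in Appl. Math. 121 (2020), 102098; arXiv:1712.09290.

\end{thebibliography}

\end{document}
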